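# A short proof of the Brooks–Petrow count of automorphic forms on norm one tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooks and Petrow counted, by analytic conductor, the automorphic characters of the norm one torus of an imaginary quadratic field. We give a short elementary proof of their theorem. It uses no complex analysis, and it treats all primes and all fields alike. It also lowers the exponent in the error term from $2/3$ to the optimal value $1/2$, uniformly in the field and with explicit constants.

## 1. Introduction

Let $K\subset\mathbb C$ be an imaginary quadratic field with ring of integers $\mathcal O=\mathbb Z+\mathbb Z\omega$, discriminant $d$, class number $h$, and $w$ units. Let $T$ be the kernel of the norm $\operatorname{Res}_{K/\mathbb Q}\mathbb G_m\to\mathbb G_m$. Let $\mathcal A(T)$ be the group of continuous characters of $T(\mathbb A_{\mathbb Q})/T(\mathbb Q)$.

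For $\psi\in\mathcal A(T)$, the formula $\psi^\sharp(x)=\psi(x/\bar x)$ defines a Hecke character of $K$ that is trivial on $\mathbb A_{\mathbb Q}^\times$. Write $\mathfrak f(\psi)$ for its conductor. Its component at infinity is $z\mapsto(z/\bar z)^k$ for a unique $k\in\mathbb Z$, which we call the *type* of $\psi$. Its gamma factor is $\Gamma_{\mathbb C}(s+|k|)$, and the *analytic conductor*, as defined in [BP, §2.7], is
$$
C(\psi)=|d|\cdot N\mathfrak f(\psi)\cdot(1+|k|)^2 .
$$
Put
$$
F_k(Y)=\#\{\psi\in\mathcal A(T)\text{ of type }k:\ C(\psi)\le |d|\,Y\},\qquad F(Y)=\sum_{k\in\mathbb Z}F_k(Y).
$$
In the notation of [BP], $Y=X/|d|$ and $F(Y)=f_T(X)$. The function $F_0$ counts the characters that are trivial at infinity. Define $E$ and $E_0$ by
$$
F(Y)=\frac hw\,\frac{2\zeta(2)-1}{\zeta_K(2)}\,Y+E(Y),\qquad 
F_0(Y)=\frac hw\,\frac{1}{\zeta_K(2)}\,Y+E_0(Y).
$$

### Previous results

The main theorem of Brooks and Petrow [BP, Theorem 1.1] states that for $Y\ge3$, with absolute implied constants,
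$$
E(Y)\ll hY^{2/3}(\log Y)^3,\qquad E_0(Y)\ll hY^{2/3}(\log Y)^2. \tag{1}
$$
They compute a generating Dirichlet series prime by prime, apply Perron's formula, and shift the contour.

Petrow [P] later proved an asymptotic formula for arbitrary tori over number fields. That proof is much longer, and its implied constants depend on the torus. Brumley, Lesesvre and Milićević [BLM] treat a different family, that of all Hecke characters of a number field. Both works use meromorphic continuation and a Tauberian theorem. I know of no earlier proof of (1) other than the one in [BP], and of no earlier improvement of it.

### What is new

The main contribution is a simpler proof, which gives the following stronger statement.

**Theorem.** *For every $K$, every $k\in\mathbb Z$, every $Y>0$ and every $\sigma$ with $1<\sigma\le2$,*
$$
\left|F_k(Y)-\frac{h}{w\,\zeta_K(2)}\,\frac{Y}{(1+|k|)^2}\right|\ \le\ 2h\,\zeta(\sigma)^2\,\frac{Y^{\sigma/2}}{(1+|k|)^{\sigma}} .
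$$

**Corollary.** *For every $K$ and every $Y\ge3$,*
$$
|E(Y)|\le 53\,hY^{1/2}(\log Y)^3,\qquad |E_0(Y)|\le 14\,hY^{1/2}(\log Y)^2 .
$$
*In particular, (1) holds.*

No result of [BP] is assumed. We use basic facts about idèles and characters, Hilbert's Theorem 90, Möbius inversion, and the decomposition law
$$
\prod_{\mathfrak p\mid p}(1-N\mathfrak p^{-s})=(1-p^{-s})(1-\chi(p)p^{-s}),\qquad \chi=\Big(\frac d\cdot\Big). \tag{2}
$$
We need (2) only at $s=1$ and $s=2$.

## 2. The proof

Put $U=\widehat{\mathcal O}^\times$. For a nonzero ideal $\mathfrak a$, let $U(\mathfrak a)$ be the kernel of $U\to(\mathcal O/\mathfrak a)^\times$. Thus $\mathfrak f(\psi)$ is the largest ideal $\mathfrak a$ for which $\psi^\sharp$ is trivial on $U(\mathfrak a)$.

### Step 1. Passing to Hecke characters

The homomorphism $\mathbb A_K^\times\to T(\mathbb A_{\mathbb Q})$, $x\mapsto x/\bar x$, has kernel $\mathbb A_{\mathbb Q}^\times$. By Hilbert 90 it maps $K^\times$ onto $T(\mathbb Q)$, and $(K\otimes\mathbb Q_v)^\times$ onto $T(\mathbb Q_v)$ for each place $v$. (At a split place, $(t,1)\mapsto(t,t^{-1})$.)

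If $p\nmid d$ and $x_p/\bar x_p$ is a unit, then $x_p$ has the same valuation at all primes above $p$. Dividing $x_p$ by a power of $p$ therefore makes it a unit. So the adelic map is surjective. It is also open, as is every continuous surjective homomorphism between second countable locally compact groups. Hence $\psi\mapsto\psi^\sharp$ identifies $\mathcal A(T)$ with the character group of $\mathbb A_K^\times/K^\times\mathbb A_{\mathbb Q}^\times$.

### Step 2. The conductor is a rational integer

**Lemma 1.** *For each $\psi\in\mathcal A(T)$ there is a positive integer $m$ with $\mathfrak f(\psi)=m\mathcal O$.*

*Proof.* Write $\mathfrak f=\mathfrak f(\psi)$, and let $m$ be the index of $\mathbb Z+\mathfrak f$ in $\mathcal O$. Since $\mathcal O/\mathbb Z$ is infinite cyclic,
$$
\mathbb Z+\mathfrak f=\mathbb Z+m\mathcal O .
$$
If $x=a+b\omega\in\mathfrak f$ with $a,b\in\mathbb Z$, this gives $m\mid b$. Then $a\omega=x\omega-b\omega^2$ also lies in $\mathbb Z+m\mathcal O$, so $m\mid a$. Thus $\mathfrak f\subseteq m\mathcal O$.

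Conversely, let $u\in U(m\mathcal O)$. Since $1+m\mathcal O\subseteq\mathbb Z+\mathfrak f$, the unit $u$ is congruent modulo $\mathfrak f$ to a rational integer prime to $\mathfrak f$, and hence to an element of $\widehat{\mathbb Z}^\times$. As $\psi^\sharp$ is trivial on $\widehat{\mathbb Z}^\times U(\mathfrak f)$, we get $\psi^\sharp(u)=1$. Thus $m\mathcal O\subseteq\mathfrak f$. ∎

### Step 3. Counting characters modulo $m$

Put $c_k=h\cdot\mathbf 1_{w\mid 2k}-2h/w$, so that $|c_k|\le h$.

**Lemma 2.** *The number of $\psi\in\mathcal A(T)$ of type $k$ with $\mathfrak f(\psi)\mid m\mathcal O$ is*
$$
\frac{2h}{w}\sum_{bn=m}\mu(b)\chi(b)\,n\ +\ c_k\mathbf 1_{m=1}.
$$

*Proof.* Let
$$
B_m=U/\widehat{\mathbb Z}^\times U(m\mathcal O)=(\mathcal O/m\mathcal O)^\times/(\mathbb Z/m\mathbb Z)^\times .
$$
By (2) at $s=1$,
$$
|B_m|=\frac{m^2\prod_{\mathfrak p\mid m}(1-1/N\mathfrak p)}{m\prod_{p\mid m}(1-1/p)}
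=m\prod_{p\mid m}\Big(1-\frac{\chi(p)}p\Big)=\sum_{bn=m}\mu(b)\chi(b)\,n .
$$

By Step 1 we must count the characters of type $k$ of
$$
G_m=\mathbb A_K^\times/K^\times\mathbb A_{\mathbb Q}^\times U(m\mathcal O).
$$
Recall that
$$
[\mathbb A_K^\times:K^\times\mathbb C^\times U]=h,\qquad K^\times\cap\mathbb C^\times U=\mathcal O^\times,\qquad \mathbb A_{\mathbb Q}^\times=\mathbb Q^\times\mathbb R^\times\widehat{\mathbb Z}^\times .
$$
So the image of $\mathbb C^\times U$ in $G_m$ is open of index $h$, and it is the quotient of $(\mathbb C^\times/\mathbb R^\times)\times B_m$ by the diagonal image of $\mathcal O^\times$. Each of its characters has $h$ extensions to $G_m$. The required number is therefore $h$ times the number of characters $\theta$ of $B_m$ such that
$$
\theta(\varepsilon)=\varepsilon^{-2k}\qquad\text{for all }\varepsilon\in\mathcal O^\times .
$$

If $m=1$, then $B_m$ is trivial, and the required number is $h\cdot\mathbf 1_{w\mid2k}=2h/w+c_k$.

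If $m\ge2$, a nonreal element $x\in\mathbb Z+m\mathcal O$ has $|\operatorname{Im}x|\ge m\sqrt{|d|}/2>1$, so it is not a unit of $\mathcal O$. Hence $\mathcal O^\times/\{\pm1\}$ embeds in $B_m$. The condition on $\theta$ prescribes its restriction to this subgroup of order $w/2$, so it has $2|B_m|/w$ solutions. ∎

Let $A_k(m)$ be the number of $\psi$ of type $k$ with $\mathfrak f(\psi)=m\mathcal O$. By Lemma 1, the number in Lemma 2 equals $\sum_{r\mid m}A_k(r)$. Möbius inversion gives
$$
A_k(m)=\frac{2h}{w}\sum_{abn=m}\mu(a)\mu(b)\chi(b)\,n\ +\ c_k\,\mu(m). \tag{3}
$$

### Step 4. Summation

Let $S(t)=\sum_{1\le n\le t}n$. If $0<t<1$, then $S(t)=0$. If $t\ge1$, then $S(t)$ lies between $t(t-1)/2$ and $t(t+1)/2$. Hence, for all $t>0$ and $1<\sigma\le2$,
$$
\big|S(t)-\tfrac12t^2\big|\le\tfrac12\min(t,t^2)\le\tfrac12t^\sigma. \tag{4}
$$

*Proof of the Theorem.* Put $R=Y^{1/2}/(1+|k|)$. A character of type $k$ with $\mathfrak f(\psi)=m\mathcal O$ has $C(\psi)\le|d|Y$ exactly when $m\le R$. By Lemma 1 and (3),
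$$
F_k(Y)=\frac{2h}{w}\sum_{a,b\ge1}\mu(a)\mu(b)\chi(b)\,S\Big(\frac R{ab}\Big)+c_k\sum_{m\le R}\mu(m).
$$
The last term has absolute value at most $h\lfloor R\rfloor\le hR^\sigma$. In the first term, replace $S(t)$ by $t^2/2$ for every pair $(a,b)$. By (4), this changes it by at most $(h/w)\,\zeta(\sigma)^2R^\sigma$. By (2) at $s=2$, the result of the replacement is
$$
\frac hw\,R^2\sum_{a\ge1}\frac{\mu(a)}{a^2}\sum_{b\ge1}\frac{\mu(b)\chi(b)}{b^2}=\frac{h\,R^2}{w\,\zeta_K(2)} .
$$
The two errors add up to at most $2h\,\zeta(\sigma)^2R^\sigma$. ∎

*Proof of the Corollary.* We have $\sum_{k\in\mathbb Z}(1+|k|)^{-s}=2\zeta(s)-1$ for $s>1$. So the Theorem, summed over $k$ and taken at $k=0$ respectively, gives
$$
|E(Y)|\le4h\,\zeta(\sigma)^3\,Y^{\sigma/2},\qquad |E_0(Y)|\le2h\,\zeta(\sigma)^2\,Y^{\sigma/2}.
$$
For $Y\ge3$ take $\sigma=1+1/\log Y$. Then $Y^{\sigma/2}=\sqrt{eY}$ and $\zeta(\sigma)\le1+1/(\sigma-1)\le2\log Y$. Finally, $32\sqrt e<53$ and $8\sqrt e<14$. ∎

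## 3. Two consequences of the exact formula

**The exponent $1/2$ is optimal for every $K$.** For a prime $p$, formula (3) and $w\le6$ give
$$
A_0(p)=\frac{2h}{w}\big(p-\chi(p)\big)-h\ \ge\ \frac{h(p-4)}3 .
$$
Both $F_0$ and $F$ jump by at least this amount at $Y=p^2$, while their main terms are continuous. So neither $E_0(Y)$ nor $E(Y)$ is $o(Y^{1/2})$. We do not claim that the powers of $\log Y$ are optimal.

**The second theorem of Brooks and Petrow also follows.** The sum over $abn=m$ in (3) is a multiplicative function of $m$. Its value at $p$ is $p-1-\chi(p)$, and its value at $p^j$ for $j\ge2$ is $p^{j-2}(p-1)(p-\chi(p))$. It is therefore the function written $\phi^*(m^2)$ in [BP]. So (3) with $k=0$ reads
$$
A_0(m)=h\Big(\frac2w\,\phi^*(m^2)+\Big(1-\frac2w\Big)\mu(m)\Big).
$$
By Lemma 1, $C(\psi)/|d|$ is always a square. Together, these two facts give all three cases of [BP, Theorem 1.2].

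## 4. Comparison and credit

Section 2 replaces §§3–4 of [BP]. Their §2 and appendix explain why the definition of $C(\psi)$ is the natural one in Langlands' theory. Neither counting argument depends on that explanation, and we do not count its omission as a simplification. The savings are these.

1. **No cases for primes.** In [BP, Lemmas 4.2 and 4.3, Proposition 4.7], characters are counted modulo arbitrary ideals, with separate calculations for split, inert and ramified primes. Lemma 1 shows at the outset that only rational moduli occur, so a single group order suffices.

2. **No cases for fields.** In [BP, Lemmas 4.4–4.6], the fields $\mathbb Q(i)$ and $\mathbb Q(\zeta_3)$ need their own character sums and generating series. For rational moduli, the units contribute the same factor $2/w$ whenever $m\ge2$. The whole correction is the single number $c_k$.

3. **No complex analysis.** Inequality (4) replaces Perron's formula, the three ranges of its truncation error, the contour shift, and the convexity bound for $\zeta$. Because (4) holds for all $t>0$, none of the sums over $a$, $b$ and $k$ has to be truncated.

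The individual ingredients are classical. Step 1 and the passage to a subgroup of index $h$ follow [BP, §3]. Lemma 1 is familiar for ring class characters, and Lemma 2 with $k=0$ is the class number formula for the order $\mathbb Z+m\mathcal O$ [C, Theorem 7.24]. The convolution in (3) is the coefficient form of [BP, Proposition 4.7]. Step 4 is the Dirichlet–Mertens argument for $\sum_{n\le x}\varphi(n)$ [HW, Theorem 330], with a free exponent as in Rankin's trick. Counting one infinity type at a time is also the approach of [BLM, §2].

## References

[BP] E. H. Brooks and I. Petrow, *Counting automorphic forms on norm one tori*, Acta Arith. 183 (2018), 117–143. Numbering refers to arXiv:1606.05367.

[BLM] F. Brumley, D. Lesesvre and D. Milićević, *Conductor zeta function for the GL(2) universal family*, arXiv:2105.02068.

[C] D. A. Cox, *Primes of the Form $x^2+ny^2$*, Wiley, 1989.

[HW] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, 6th ed., Oxford University Press, 2008.

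[P] I. Petrow, *The Weyl law for algebraic tori*, J. Eur. Math. Soc. 26 (2024), 2441–2532; arXiv:1808.09991.
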